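\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EC}{\textnormal{\textsf{ExactCover}}}
\newcommand{\SetC}{\textnormal{\textsf{SetCover}}}
\newcommand{\Clq}{\textnormal{\textsf{Clique}}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\blk}{\mathrm{blk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{On Hardness of Approximation of Parameterized Exact Cover:\\
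Superpolynomial Gaps from Codes and Disjoint Subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(k,h)$-\EC{} problem asks us to tell a set system in which some $k$ sets \emph{partition} the universe from one in which no $h$ sets even \emph{cover} it. If the $k$ sets may overlap, the problem is $\Wone$-hard for every computable $h=h(k)\ge k$. With disjointness, $\Wone$-hardness was known for constant ratios $h/k$ (Liu et al., STACS'25), and the largest ratio obtained even from Gap-ETH was $k^{1/2-o(1)}$ (Manurangsi, 2019).

We prove that $(k,h)$-\EC{} is $\Wone$-hard, under a deterministic reduction, for
\[
h=k^{\Omega\left(\sqrt{\log k/\log\log k}\right)}.
\]
Hence, unless $\Wone=\FPT$, the problem has no fixed parameter approximation algorithm whose ratio is any polynomial in $k$. If $t$-\Clq{} has no $f(t)n^{o(t)}$ time algorithm, the bound improves to $k^{\Omega(\log k/\log\log k)}$.

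The reduction composes the input graph with a tree of tests built from error correcting codes, in such a way that the gaps of the levels multiply. The instance stays small because of a new lemma, which covers any short list of codewords of a suitable code by pairwise disjoint subcubes of small width.
\end{abstract}

\section{Introduction}

Parameterized complexity has no PCP theorem under its basic assumption $\Wone\neq\FPT$, so each inapproximability proof has to produce its own gap. One way around this was to assume ETH or Gap-ETH. Subexponential algorithms for 3-SAT have now been announced \cite{Ope26,Cla26}, which makes it more pressing to know which gaps follow from $\Wone\ne\FPT$ alone. We study this question for covering problems.

\medskip\noindent\textbf{Covering with Overlaps.}
The $k$-\SetC{} problem is well understood. Chen and Lin \cite{CL19} ruled out constant ratios, and Karthik, Laekhanukit and Manurangsi \cite{KLM19} ruled out every ratio that is a computable function of $k$. Lin \cite{Lin19} gave another proof by composing the input with a threshold graph. Karthik and Livni-Navon \cite{KN21} showed that any good error correcting code supplies such a graph, and that the same composition creates a gap for a parameterized form of label cover. Nearly logarithmic ratios are now known to be hard \cite{GR26,LZ26}. None of these results promises that the $k$ sets of an optimal solution are disjoint.

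\medskip\noindent\textbf{Covering without Overlaps.}
In $k$-\EC, also called $k$-\textsf{Unique Set Cover}, we have that promise. This is the form of set cover needed in reductions to problems on codes, lattices and linear equations \cite{ABSS97}. For NP-hardness, disjointness costs nothing \cite{Fei98}. In the parameterized setting it has been a real obstacle, because the label cover instances behind the results above lack the projection property; see the discussion in \cite{Man20}.

Guruswami and Lin \cite{GL19} claimed that ETH rules out every ratio depending only on $k$, and asked whether $\Wone\neq\FPT$ suffices. Their preprint was withdrawn because of an error. Under Gap-ETH, Manurangsi proved hardness for the ratio $k^{1/2-o(1)}$ \cite{Man19}, and tight time bounds for constant ratios \cite{Man20}. Constant ratios were later ruled out under ETH \cite{GLRSW24}, and then under $\Wone\ne\FPT$ by Liu, Chen, Li, Lin and Zheng \cite{LCLLZ25}, following a route proposed in \cite{GRS24}. To our knowledge, none of these hypotheses was known to exclude even a $k$-approximation. This leaves the following question.

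\begin{center}
\textit{If $k$ sets partition the universe,\\ can a cover with $\poly(k)$ sets be found in fixed parameter time?}
\end{center}

\subsection{Our Results}

The answer is no, unless $\Wone=\FPT$.

\begin{theorem}[Superpolynomial gap]\label{thm:main}
There is a constant $c>0$ such that
\[
\left(k,\;k^{c\sqrt{\log k/\log\log k}}\right)\text{-}\EC
\]
is $\Wone$-hard under deterministic many-one FPT reductions. In particular, if $\Wone\ne\FPT$, then for no constant $C$ can an FPT algorithm find a cover of size $k^C$ whenever a partition into $k$ sets exists.
\end{theorem}

A quantitative assumption on \Clq{} gives a larger gap.

\begin{theorem}[Gap under the Clique Hypothesis]\label{thm:clique}
There is a constant $c>0$ such that, under Hypothesis~\ref{hyp:clique}, $\left(k,k^{c\log k/\log\log k}\right)$-\EC{} has no FPT algorithm.
\end{theorem}

Standard reductions transfer the gap to other problems. Recall that a \emph{perfect code} in a graph is a vertex set that meets every closed neighborhood exactly once.

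\begin{cor}\label{cor:apps}
Let $h=k^{c\sqrt{\log k/\log\log k}}$, with $c$ as in Theorem~\ref{thm:main}. It is $\Wone$-hard to distinguish
\begin{enumerate}
\item graphs with a perfect code of size $k$ from graphs with no dominating set of size at most $h$;
\item $0/1$ matrices $A$ for which $Ax=\mathbf 1$ has a $0/1$ solution over $\mathbb Z$ with $k$ ones, from those for which every solution, over every nonzero ring, has more than $h$ nonzero entries.
\end{enumerate}
\end{cor}

\noindent\textbf{Comparison to \cite{LCLLZ25}, \cite{Man19} and \cite{KLM19}.}
Theorem~\ref{thm:main} has the same assumption as \cite{LCLLZ25} and raises the ratio from constant to superpolynomial. Its ratio is larger, and its assumption weaker, than in \cite{Man19}. We do not reach every computable ratio, as \cite{KLM19} does for \SetC. That part of the question of \cite{GL19} stays open; see Section~\ref{sec:open}.

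\subsection{Our Techniques}

\noindent\textbf{Windows and Tilings.}
We encode a candidate $t$-clique as a word whose length depends only on $t$, and we fix $k$ subsets of its coordinates, called \emph{windows}. A set of the \EC{} instance is an admissible content of one window. An element of the universe is a \emph{tiling}: a partition of all words into subcubes, each of which fixes exactly the coordinates of one window. A true clique lies in exactly one tile, so disjointness is automatic. Tilings generalize the partition systems of Feige \cite{Fei98}. We keep their number small by perfect hashing and exhaustive enumeration, as Guruswami and Ren \cite{GR26} do for their templates. The work is in the soundness, where for each short list of window contents we must find a tiling that uses none of them.

\medskip\noindent\textbf{One Level.}
As in \cite{KN21}, we encode each vertex with a code of large distance and read all $t$ codewords at the same positions. As in \cite{DM18,Man20}, each window holds a fixed fraction of the positions. Our windows come in groups of $M$, and we pick one window from every group. The positions shared by all picked windows form a tiny fraction of the code. Nevertheless, they distinguish two given vertices for all but a $t/M$ fraction of the choices. So, if there is no clique, a list needs roughly $\sqrt M$ different edges to look consistent on the shared positions.

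\medskip\noindent\textbf{Many Levels.}
We repeat this test along a tree of depth $\tau$, where each window remembers the edges met above it. The sizes forced by the levels then multiply, and the list must have roughly $M^{\tau/2}$ entries. The number of windows is only $M$ times the number of leaves. Remembering $\tau$ edges costs $n^{2\tau}$, which is acceptable for Theorem~\ref{thm:clique}.

\medskip\noindent\textbf{Short Memory.}
In an FPT reduction a window can afford only an $O(1/\tau)$ fraction of the information in each edge. These fragments must also be mutually exclusive, or the tiles would overlap. Lemma~\ref{lem:shapes} provides such fragments by a greedy argument on a grid. The idea that narrow disjoint subcubes can do much more than shallow decision trees comes from work on unambiguous DNFs \cite{Goo15,BBGJK21,Pab26}. We need a version that adapts to an arbitrary list of codewords, and we prove it from scratch.

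\subsection{Organization of the Paper}

Section~\ref{sec:prelim} contains definitions and two standard tools. Section~\ref{sec:gadgets} builds three gadgets that do not depend on the edges of the input graph. Section~\ref{sec:gap} composes them with the input, and Section~\ref{sec:ec} derives the results above. Section~\ref{sec:open} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base two. The letter $f$ denotes a computable function, which may change from line to line. Given a set $\cJ$ of coordinates and an alphabet $\Sigma$, a \emph{partial word} is a map $y:J\to\Sigma$ with $J\subseteq\cJ$. Its \emph{subcube} $[y]$ is the set of words in $\Sigma^{\cJ}$ that extend $y$. Two partial words are \emph{compatible} if they agree wherever both are defined, and then $y\cup y'$ is their common extension.

\subsection{Problems}

\paragraph{$t$-\Clq{} problem.}
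The input is a simple graph $G$ on the vertex set $[n]$ and a parameter $t$. We must decide whether $G$ has $t$ pairwise adjacent vertices. This problem is $\Wone$-complete \cite{DF95}. By adding universal vertices, we may assume that $t$ exceeds any given constant.

\paragraph{$(k,h)$-\EC{} problem.}
The input is a universe $\cU$, a collection $\cS$ of its subsets, and a parameter $k$. For $h\ge k$ we must distinguish two cases:
\begin{itemize}
\item Some $k$ sets of $\cS$ are pairwise disjoint and have union $\cU$.
\item No subcollection of at most $h$ sets has union $\cU$.
\end{itemize}
When $h$ is a function of $k$, we consider only $k$ large enough that $h(k)\geq k$.

\subsection{Hypotheses}

\begin{hypothesis}[{$\Wone\ne\FPT$}]
$t$-\Clq{} cannot be solved in time $f(t)\poly(n)$.
\end{hypothesis}

\begin{hypothesis}[Clique Hypothesis]\label{hyp:clique}
$t$-\Clq{} cannot be solved in time $f(t)n^{o(t)}$.
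\end{hypothesis}

A version of the second hypothesis is used in \cite{Lae26} as a replacement for Gap-ETH.

\subsection{Error Correcting Codes and Hashing}

A code $C:[n]\to\Sigma^\Omega$ has \emph{relative distance} at least $\delta$ if any two different messages have codewords that differ in at least $\delta|\Omega|$ positions.

\begin{lemma}[Reed--Solomon codes]\label{lem:rs}
For every $n$ and every nonempty finite set $\Omega$, one can compute in time $\poly(n,|\Omega|)$ a code $C_1:[n]\to[q_1]^\Omega$ of relative distance at least $1/2$, where $q_1\le2|\Omega|\,n^{2/|\Omega|}$.
\end{lemma}
\begin{proof}
Let $q_1$ be the least power of two that is at least $\max\{2,|\Omega|,n^{2/|\Omega|}\}$. Evaluate $n$ different polynomials of degree less than $\lceil|\Omega|/2\rceil$ at $|\Omega|$ points of $\mathbb F_{q_1}$.
\end{proof}

\begin{theorem}[Perfect hash families \cite{AYZ95}]\label{thm:hash}
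Given a finite set $\Sigma$ and an integer $Q$, one can compute in time $2^{O(Q)}\poly(|\Sigma|)$ a family $\Phi$ of maps $\Sigma\to[Q]$ such that, on each subset of $\Sigma$ of size at most $Q$, some $\phi\in\Phi$ is injective.
\end{theorem}

\section{Construction of the Gadgets}\label{sec:gadgets}

From now on fix $t\ge2$, and put
\[
D=4t^2,\qquad d=t^3,\qquad \Gamma=[D]\times[D].
\]
We call $\Gamma$ the \emph{grid} and its elements \emph{cells}. Note that $4d=tD$.

\subsection{Shared Positions}

Let $\Lambda$ be a nonempty finite set, let $M,s$ be positive integers, and let $\Omega=([M]^\Lambda)^s$. For a nonempty $\Lambda'\subseteq\Lambda$ and $a\in[M]^{\Lambda'}$, define
\[
I(a)=\{(a^1,\dots,a^s)\in\Omega:\ \text{some $a^j$ extends $a$}\}.
\]

\begin{lemma}[Intersection Property]\label{lem:positions}
Let $C_1:[n]\to[q_1]^\Omega$ have relative distance at least $1/2$, and let $\Lambda'\subseteq\Lambda$ be nonempty.
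\begin{description}
\item[Monotonicity:] If $a'$ is a restriction of $a$, then $I(a)\subseteq I(a')$.
\item[Size:] $|I(a)|\le (s/M)|\Omega|$ for every $a\in[M]^{\Lambda'}$.
\item[Separation:] If $x\ne x'$ and $a\in[M]^{\Lambda'}$ is uniformly random, then $C_1(x)$ and $C_1(x')$ agree on all of $I(a)$ with probability at most $1/s$.
\end{description}
\end{lemma}
\begin{proof}
Monotonicity is immediate, and the size bound is a union bound over $j$. For separation, call $a$ bad if the two codewords agree on $I(a)$, and let $\eta$ be the fraction of bad $a$. If the codewords differ at $(a^1,\dots,a^s)$, then no restriction $a^j|_{\Lambda'}$ is bad. Hence $1/2\le(1-\eta)^s\le e^{-\eta s}$, so $\eta\le1/s$.
\end{proof}

\subsection{Codes with Few Coincidences}

Edges are encoded by a second code, in which each short list can be ordered so that every codeword repeats few earlier symbols. We obtain it deterministically from generic polynomials. The dimension count is of a kind familiar from algebraic constructions in extremal graph theory, such as \cite{BBK13}.

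\begin{lemma}[Few Coincidences]\label{lem:code}
Given $t$, $h\geq2$ and $n$, one can compute in time $f(t,h)\poly(n)$ a map $C_2:[n]^2\to[q_2]^\Gamma$, with $q_2\le f(t,h)\,n^{2/d}$, that has the following property. Every set of at most $h$ elements of $[n]^2$ can be ordered as $v_1,v_2,\dots$ so that, for each $i$, at most $2d$ cells $c$ satisfy $C_2(v_i)_c\in\{C_2(v_j)_c:j<i\}$.
\end{lemma}
\begin{proof}
Let $\mathbb K$ be the algebraic closure of $\mathbb F_2$. Let $\mathcal P$ be the vector space of tuples $P=(P_c)_{c\in\Gamma}$ of polynomials over $\mathbb K$ in $d$ variables, of degree less than $h$. Call $P$ \emph{bad} if there are distinct points $v_1,\dots,v_\lambda\in\mathbb K^d$, with $2\le\lambda\le h$, such that for every $i$ more than $2d$ cells $c$ satisfy $P_c(v_i)\in\{P_c(v_j):j\neq i\}$.

We first show that some $P$ is not bad. The points witnessing that $P$ is bad determine, for each cell $c$, a partition $\pi_c$ of $[\lambda]$ by the value of $P_c$. Each index lies in a block of size at least two for more than $2d$ cells. Therefore
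\begin{equation}\label{eq:codim}
\sum_{c\in\Gamma}\ \sum_{B\in\pi_c}(|B|-1)\ \ge\ \frac12\sum_{c\in\Gamma}\ \sum_{B\in\pi_c,\,|B|\ge2}|B|\ >\ d\lambda .
\end{equation}
Fix $\lambda$ and partitions satisfying \eqref{eq:codim}. Let $Y$ be the quasi-affine variety of all $(v_1,\dots,v_\lambda,P)$ in which the points are distinct and $P_c(v_i)=P_c(v_j)$ whenever $i,j$ share a block of $\pi_c$. Polynomials of degree less than $h$ take arbitrary prescribed values at $\lambda\le h$ distinct points. So, once the points are fixed, the admissible $P$ form a subspace whose codimension is the left side of \eqref{eq:codim}. The points range over a variety of dimension $d\lambda$, and thus $\dim Y<\dim\mathcal P$. The projection of $Y$ then lies in a proper closed subset of $\mathcal P$. There are finitely many choices of $\lambda$ and partitions, so these subsets do not cover $\mathcal P$.

Every $P\in\mathcal P$ has its coefficients in a finite field. Whether it is bad is decidable, by quantifier elimination for algebraically closed fields. Exhaustive search therefore finds, in time $f(t,h)$, a tuple $P$ that is not bad, with coefficients in some field $\mathbb F_{q_0}$.

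Let $q_2$ be the least positive power of $q_0$ with $q_2^d\ge n^2$; then $q_2\le q_0n^{2/d}$. Construct the extension $\mathbb F_{q_2}$ of $\mathbb F_{q_0}$ by brute force, identify $[n]^2$ with a subset of $\mathbb F_{q_2}^d$, and set $C_2(v)_c=P_c(v)$. In each nonempty set of at most $h$ points, some point shares its symbol with another point in at most $2d$ cells. Put that point last, and order the others recursively.
\end{proof}

\subsection{Disjoint Subcubes}

\begin{definition}[Separating Family]\label{def:sep}
A \emph{sparse sequence} consists of words $w_1,\dots,w_\lambda\in\Sigma^\Gamma$, over any alphabet, and sets $Z_1,\dots,Z_\lambda\subseteq\Gamma$ of size at most $tD$, such that $w_i(c)\ne w_j(c)$ whenever $j<i$ and $c\notin Z_i$.

A family $\cT$ of subsets of $\Gamma$, called \emph{shapes}, is \emph{separating} if for every sparse sequence one can select some indices $i$, and a shape $\sigma_i\in\cT$ for each selected $i$, with these properties:
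\begin{description}
\item[Disjointness:] The subcubes $[w_i|_{\sigma_i}]$ are pairwise disjoint.
\item[Covering:] Each of $w_1,\dots,w_\lambda$ lies in one of these subcubes.
\item[Freshness:] $\sigma_i\not\subseteq Z_i$ for each selected $i$.
\end{description}
\end{definition}

The family $\{\Gamma\}$ is separating. Indeed $|\Gamma|>tD$, so the words of a sparse sequence are distinct and we can select them all. The next lemma gives shapes that are smaller than the bound $tD$ on the sets $Z_i$ by a factor $t/3$.

\begin{lemma}[Narrow Shapes]\label{lem:shapes}
There is a separating family $\cT$, computable from $t$, with $|\cT|=2^{O(t\log t)}$ and $|\sigma|\le3D$ for all $\sigma\in\cT$.
\end{lemma}
\begin{proof}
The \emph{prefix} of a row is the set of its first $t+1$ cells. Let a shape be a union of one row, one column, at most $t$ prefixes, and at most $t$ single cells. A shape has at most $2D+t(t+1)+t\le3D$ cells. There are at most $D^2(D+1)^t(D^2+1)^t=2^{O(t\log t)}$ shapes.

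Process a sparse sequence in order. If $w_i$ lies in a subcube already selected, skip $i$. Otherwise select $i$, and build $\sigma_i$ as follows.
\begin{enumerate}
\item Choose a row $r_i$ and a column $c_i$ that each contain at most $t$ cells of $Z_i$. They exist because $|Z_i|\le tD$. Put both in $\sigma_i$.
\item For each of the at most $t$ rows $r$ with $(r,c_i)\in Z_i$, add the prefix of $r$.
\item For each such $r$, consider the selected $j<i$ for which $r_j=r$ and $w_j$ agrees with $w_i$ on the prefix of $r$. For each such $j$, add one cell of $\sigma_j$ on which $w_i$ and $w_j$ differ. This cell exists because $i$ was not skipped.
\end{enumerate}
In the third step there is at most one $j$ for each row $r$. If there were two, $j<j'$, then $w_{j'}$ would agree with $w_j$ on $t+1$ cells of the row $r_{j'}$. These cells would all lie in $Z_{j'}$, against the choice of that row. Hence $\sigma_i$ is a shape.

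Covering holds by construction. Freshness holds because the row $r_i$ has $D>t$ cells. For disjointness, let $j<i$ be selected and put $r=r_j$, so that $\sigma_j$ contains all of row $r$. If $(r,c_i)\notin Z_i$, then $w_i$ and $w_j$ differ at $(r,c_i)\in\sigma_i\cap\sigma_j$. Otherwise both shapes contain the prefix of $r$. Then the two words differ either on that prefix or on the cell added for $j$ in the third step.
\end{proof}

\section{Window Systems: Gap Creation by Composition}\label{sec:gap}

We create the gap for an intermediate problem.

\begin{definition}[Window System]
A \emph{window system} consists of a finite set $\cJ$ of coordinates, a finite alphabet $\Sigma$, windows $J_1,\dots,J_k\subseteq\cJ$, and sets of \emph{labels} $\cA_p\subseteq\Sigma^{J_p}$ for $p\in[k]$.
\begin{itemize}
\item The system is \emph{satisfiable} if some $z\in\Sigma^{\cJ}$ has $z|_{J_p}\in\cA_p$ for all $p$.
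\item A \emph{tiling} over an alphabet $\Sigma'$ is a tuple $(P_1,\dots,P_k)$, with $P_p\subseteq(\Sigma')^{J_p}$, such that each $z\in(\Sigma')^{\cJ}$ has $z|_{J_p}\in P_p$ for exactly one $p$. The members of $P_p$ need not be labels.
\item A \emph{list} is a set $\cL$ of pairs $(p,u)$ with $u\in\cA_p$. A tiling over $\Sigma$ \emph{avoids} $\cL$ if $u\notin P_p$ for all $(p,u)\in\cL$.
\end{itemize}
\end{definition}

The construction takes a graph $G$ on $[n]$, integers $t,\tau,b\ge2$, and a separating family $\cT$. Set
\[
g=2^b,\qquad h=g^\tau-1,\qquad N=b\tau+2,\qquad s=8g^2D^4,\qquad M=ts.
\]
Let $\Pi=\{(i,j):1\le i<j\le t\}$.

\paragraph{The Tree.}
We define a rooted tree with three kinds of nodes. Each node $\nu$ has a \emph{memory} $F_\nu\subseteq\Pi\times\Gamma$. The root is a fork of height $\tau$ with empty memory.
\begin{itemize}
\item A \emph{fork} of height $0$ is a leaf. A fork of height $\ell\ge1$ has $N$ children. They are \emph{tests} of height $\ell$, with the same memory as the fork.
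\item A test $\mu$ of height $\ell$ has a child $(\mu,e)$ for each $e\in\Pi$. This child is a leaf, called a \emph{checker}, with memory $F_\mu\cup(\{e\}\times\Gamma)$.
\item The test $\mu$ also has a child $(\mu,e,\sigma)$ for each $e\in\Pi$ and $\sigma\in\cT$. This child is a fork of height $\ell-1$, with memory $F_\mu\cup(\{e\}\times\sigma)$.
\end{itemize}
Let $\Lambda$ be the set of leaves, and let $\Lambda_\nu$ be the set of leaves in the subtree of $\nu$. By induction on the height, $|\Lambda|\le(Nt^2|\cT|)^\tau$.

\paragraph{The Windows.}
Let $\Omega=([M]^\Lambda)^s$. Take $C_1$ from Lemma~\ref{lem:rs} and $C_2$ from Lemma~\ref{lem:code}, and let $\Sigma=[\max\{q_1,q_2\}]$. The set $\cJ$ is the disjoint union of the \emph{vertex coordinates} $[t]\times\Omega$ and the \emph{edge coordinates} $\Pi\times\Gamma$. For a node $\nu$ and $a\in[M]^{\Lambda_\nu}$, define
\[
J_\nu(a)=F_\nu\cup\big([t]\times I(a)\big).
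\]
Whenever we use $a$ at a descendant $\nu'$ of $\nu$, we mean its restriction to $\Lambda_{\nu'}$. Memories grow down the tree, so Lemma~\ref{lem:positions} gives
\begin{equation}\label{eq:mono}
J_\nu(a)\subseteq J_{\nu'}(a)\qquad\text{for every descendant $\nu'$ of $\nu$.}
\end{equation}
There is one window for each pair $(\rho,m)\in\Lambda\times[M]$, namely $J_\rho(m)$. Thus $k=M|\Lambda|$.

\paragraph{The Labels.}
A label of $(\rho,m)$ is a partial word $u$ on $J_\rho(m)$ that takes values in $[q_1]$ on vertex coordinates and in $[q_2]$ on edge coordinates. If $\rho=(\mu,e)$ is a checker and $e=(i,j)$, we also require a pair $(x,x')$ of adjacent vertices of $G$ such that
\[
u(e,c)=C_2(x,x')_c,\qquad u(i,\omega)=C_1(x)_\omega,\qquad u(j,\omega)=C_1(x')_\omega
\]
for all cells $c$ and all positions $\omega$ in the window. We fix one such pair for each checker label, and call it the \emph{edge} of that label.

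\begin{theorem}[Gap Creation]\label{thm:gap}
This window system has the following properties.
\begin{description}
\item[Size:] $2^b\le k\le2^{2b+11}\,t^9\,\big((b\tau+2)\,t^2\,|\cT|\big)^\tau$. The coordinates and windows do not depend on $G$, and each window has at most $|\Omega|$ vertex coordinates.
\item[Completeness:] If $G$ has a $t$-clique, then the system is satisfiable.
\item[Soundness:] If $G$ has no $t$-clique, then every list of size at most $h=2^{b\tau}-1$ is avoided by some tiling.
\end{description}
\end{theorem}

\begin{proof}
We prove the three properties in turn.

\paragraph{Size.}
We have $k=M|\Lambda|$ and $M=2^{2b+11}t^9$. By Lemma~\ref{lem:positions}, a window has at most $t(s/M)|\Omega|=|\Omega|$ vertex coordinates.

\paragraph{Completeness.}
Given a clique $x_1,\dots,x_t$, put $z(i,\omega)=C_1(x_i)_\omega$ and $z((i,j),c)=C_2(x_i,x_j)_c$. The restriction of $z$ to any window is a label.

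\paragraph{Soundness.}
Suppose that $G$ has no $t$-clique, and fix a list $\cL$ with $|\cL|\le h$. We call its members \emph{listed} labels.

Let $\nu$ be a node and $a\in[M]^{\Lambda_\nu}$. A \emph{tile} for $(\nu,a)$ is a subcube $[u]$, where $u\in\Sigma^{J_\rho(a_\rho)}$ for some leaf $\rho\in\Lambda_\nu$ and $((\rho,a_\rho),u)\notin\cL$. A partial word $z\in\Sigma^{J_\nu(a)}$ is \emph{free} at $(\nu,a)$ if $[z]$ is a disjoint union of such tiles, and \emph{blocked} otherwise. Two observations follow from \eqref{eq:mono}.
\begin{enumerate}
\item[(O1)] Let $\nu'$ be a child of $\nu$, and let $y$ be a partial word whose domain lies in $J_{\nu'}(a)$. If every extension of $y$ to $J_{\nu'}(a)$ is free at $(\nu',a)$, then $[y]$ is a disjoint union of tiles for $(\nu,a)$.
\item[(O2)] If $z$ is blocked at $(\nu,a)$, then some listed label of a leaf in $\Lambda_\nu$ extends $z$. Otherwise, for any $\rho\in\Lambda_\nu$, the extensions of $z$ to $J_\rho(a_\rho)$ would partition $[z]$ into tiles.
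\end{enumerate}

For a memory content $u\in\Sigma^{F_\nu}$, define
\begin{align*}
\blk(\nu,u)&=\Pr_{a\in[M]^{\Lambda_\nu}}\big[\text{some extension of $u$ to $J_\nu(a)$ is blocked at }(\nu,a)\big],\\
\cnt(\nu,u)&=\big|\{((\rho,m),u')\in\cL:\ \rho\in\Lambda_\nu\text{ and $u'$ extends $u$}\}\big|.
\end{align*}

\begin{claim}\label{claim:main}
If $\nu$ is a fork of height $\ell$ and $\blk(\nu,u)\ge2^{-N}$, then $\cnt(\nu,u)\ge g^\ell$.
\end{claim}

The claim implies soundness. At the root we have $\cnt\le h<g^\tau$, and so $\blk<2^{-N}$. Hence there is an $a\in[M]^\Lambda$ for which every $z$ is free at the root, and $\Sigma^{\cJ}$ is a disjoint union of tiles. Assign each of these tiles $[u]$ to one window $p$ that makes it a tile, and put $u$ in $P_p$. The resulting tiling avoids $\cL$.

We prove the claim by induction on $\ell$. The case $\ell=0$ follows from (O2). Let $\ell\ge1$.

\paragraph{Step 1: Choosing a Test.}
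Suppose that $z$ is blocked at $(\nu,a)$. By (O1), for each of the $N$ children $\mu$ of $\nu$, some extension of $z$ is blocked at $(\mu,a)$. The children have disjoint sets of leaves, so the events defining $\blk(\mu,u)$ are independent. Therefore $\prod_\mu\blk(\mu,u)\ge\blk(\nu,u)\ge2^{-N}$. Fix a child $\mu$ with
\begin{equation}\label{eq:half}
\blk(\mu,u)\ge1/2 .
\end{equation}

A \emph{term} is a triple $(e,\sigma,y)$, where $e\in\Pi$, $\sigma\in\cT$, and $y\in\Sigma^{\{e\}\times\sigma}$ is compatible with $u$. Its \emph{weight} is $\blk((\mu,e,\sigma),u\cup y)$ and its \emph{count} is $\cnt((\mu,e,\sigma),u\cup y)$. The term is \emph{heavy} if its weight is at least $2^{-N}$, and \emph{light} otherwise.

Two different terms involve either disjoint sets of leaves or incompatible words $y$, so no member of $\cL$ is counted by both. Hence the counts of all terms sum to at most $\cnt(\nu,u)$. By induction, a heavy term has count at least $g^{\ell-1}$. If there are at least $g$ heavy terms, the claim follows. We assume that there are fewer than $g$, and derive a contradiction.

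\paragraph{Step 2: Few Edges Resemble Heavy Terms.}
Call $(e,c,\alpha)\in\Pi\times\Gamma\times\Sigma$ \emph{marked} if some heavy term $(e,\sigma,y)$ has $c\in\sigma$ and $y(e,c)=\alpha$. At most $gD^2$ triples are marked.

For $e\in\Pi$, let $L_e$ be the set of edges of the listed labels of the windows $((\mu,e),m)$, over all $m\in[M]$. Then $|L_e|\le h$. Call $v\in L_e$ \emph{exceptional for $e$} if $(e,c,C_2(v)_c)$ is marked for more than $2d$ cells $c$.

Order the edges that are exceptional for $e$ as in Lemma~\ref{lem:code}. Each of them repeats an earlier symbol in at most $2d$ cells, so it uses a marked triple that no earlier one uses. Summing over $e$, there are at most $gD^2$ pairs $(e,v)$ with $v$ exceptional for $e$. Let $X$ be the set of endpoints of these edges. Then $|X|\le2gD^2$. Note that $X$ was defined without reference to any particular $a$.

\paragraph{Step 3: Choosing the Windows.}
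Pick $a\in[M]^{\Lambda_\mu}$ uniformly, and consider two events.
\begin{enumerate}
\item[(A)] For some light term $(e,\sigma,y)$, some extension of $u\cup y$ is blocked at $((\mu,e,\sigma),a)$.
\item[(B)] For some distinct $x,x'\in X$, the codewords $C_1(x)$ and $C_1(x')$ agree on $I(a)$.
\end{enumerate}
By (O2), a term of positive weight has positive count. So at most $h$ terms have positive weight, and (A) has probability at most $h2^{-N}<1/4$. By Lemma~\ref{lem:positions}, (B) has probability at most $|X|^2/(2s)\le1/4$. In view of \eqref{eq:half}, we can fix an $a$ for which neither event occurs, together with an extension $z$ of $u$ that is blocked at $(\mu,a)$.

Say that a vertex $x$ \emph{fits} $i\in[t]$ if $C_1(x)_\omega=z(i,\omega)$ for all $\omega\in I(a)$. Say that an edge $(x,x')$ \emph{fits} $e=(i,j)$ if $x$ fits $i$ and $x'$ fits $j$. Since (B) fails, at most one vertex of $X$ fits each $i$; call it $x_i$ if it exists.

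Suppose that for every $e=(i,j)$, some edge exceptional for $e$ fits $e$. That edge must be $(x_i,x_j)$, so $x_1,\dots,x_t$ all exist and form a clique. This is impossible. We may therefore fix $e\in\Pi$ such that no edge exceptional for $e$ fits $e$.

\paragraph{Step 4: Tiling the Subcube of $z$.}
Let $\rho=(\mu,e)$. Let $L\subseteq L_e$ be the set of edges of those listed labels of the window $(\rho,a_\rho)$ that extend $z$. By \eqref{eq:mono} and the definition of checker labels, every edge in $L$ fits $e$. So none of them is exceptional for $e$.

Order $L$ as $v_1,\dots,v_\lambda$ by Lemma~\ref{lem:code}, and put $w_i=C_2(v_i)$. Let $Z_i$ be the set of cells $c$ such that either $w_i(c)=w_j(c)$ for some $j<i$, or $(e,c,w_i(c))$ is marked. Then $|Z_i|\le2d+2d=tD$, so this is a sparse sequence, possibly empty. Select indices and shapes as in Definition~\ref{def:sep}. For a selected $i$, let $y_i$ be $w_i|_{\sigma_i}$, placed on the coordinates $\{e\}\times\sigma_i$.

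Some label extends both $y_i$ and $z$. Thus $y_i$ is compatible with $z$, and $(e,\sigma_i,y_i)$ is a term. By freshness it uses a triple that is not marked, so it is light. By disjointness, $[z]$ is the disjoint union of the subcubes $[z\cup y_i]$ and of the remainder
\[
Y=[z]\setminus\bigcup_i\,[y_i].
\]

Since (A) fails, every extension of $z\cup y_i$ to $J_{(\mu,e,\sigma_i)}(a)$ is free. By (O1), each $[z\cup y_i]$ is a disjoint union of tiles for $(\mu,a)$.

Membership in $Y$ depends only on the coordinates in $J_\mu(a)\cup(\{e\}\times\Gamma)$, and these all lie in $J_\rho(a_\rho)$. So $Y$ is a disjoint union of subcubes $[u']$ with $u'\in\Sigma^{J_\rho(a_\rho)}$. Each such $u'$ extends $z$ and extends no $y_i$. By the covering property, every listed label of $(\rho,a_\rho)$ that extends $z$ does extend some $y_i$. Hence $u'$ is not listed for this window, and $[u']$ is a tile.

It follows that $z$ is free at $(\mu,a)$, a contradiction. This proves Claim~\ref{claim:main} and the theorem.
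\end{proof}

\section{Inapproximability of Parameterized Exact Cover}\label{sec:ec}

We first turn a window system into a set system.

\begin{lemma}\label{lem:universe}
Given a window system with $k$ windows and an integer $h$, one can compute in time $f(|\cJ|,k,h)\cdot\poly\big(|\Sigma|+\sum_p|\cA_p|\big)$ a universe $\cU$ and a set $S_{p,u}\subseteq\cU$ for each label $u\in\cA_p$, with these properties.
\begin{description}
\item[Completeness:] If the system is satisfiable, then $\cU$ is partitioned by $k$ sets, one from each window.
\item[Soundness:] If every list of size at most $h$ is avoided by a tiling, then no collection of at most $h$ sets covers $\cU$.
\end{description}
\end{lemma}
\begin{proof}
Let $Q=h|\cJ|$, and take $\Phi$ from Theorem~\ref{thm:hash}. Let $\cU$ consist of all pairs $(\phi,P)$, where $\phi\in\Phi$ and $P$ is a tiling over $[Q]$. These tilings can be enumerated in time $f(|\cJ|,k,h)$. Put
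\[
S_{p,u}=\{(\phi,P)\in\cU:\ \phi\circ u\in P_p\}.
\]

Suppose that $z$ satisfies the system. For each $(\phi,P)$, exactly one $p$ has $(\phi\circ z)|_{J_p}\in P_p$. So the $k$ sets $S_{p,z|_{J_p}}$ partition $\cU$. Each of them is nonempty, because giving all words to a single window is a tiling.

For soundness, take at most $h$ sets. They correspond to a list $\cL$, which is avoided by a tiling $P$ over $\Sigma$. At most $Q$ symbols occur in $\cL$, so some $\phi\in\Phi$ is injective on them. Choose $\psi:[Q]\to\Sigma$ with $\psi(\phi(\alpha))=\alpha$ for each such symbol $\alpha$, and let
\[
P'_p=\{y\in[Q]^{J_p}:\ \psi\circ y\in P_p\}.
\]
Then $P'$ is a tiling over $[Q]$. For $(p,u)\in\cL$ we have $\psi\circ\phi\circ u=u\notin P_p$. Hence none of the sets contains $(\phi,P')$.
\end{proof}

In the next two proofs, $\tau$, $b$ and $\cT$ are computed from $t$. Then $k$, $h$, $|\Omega|$ and $|\cJ|$ are computable functions of $t$, and $|\Sigma|\le f(t)n^2$. By Theorem~\ref{thm:gap}, the vertex coordinates of a window can be filled in at most $q_1^{|\Omega|}\le f(t)n^2$ ways.

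\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an instance of $t$-\Clq, apply Theorem~\ref{thm:gap} with
\[
\tau=t,\qquad b=t^2\lceil\log t\rceil,
\]
and with $\cT$ from Lemma~\ref{lem:shapes}. Then apply Lemma~\ref{lem:universe}. A graph with a $t$-clique yields a partition into $k$ sets, and a graph without one yields no cover by $h=2^{b\tau}-1$ sets.

\paragraph{Runtime.}
The memory of a leaf is a union of at most $t$ shapes, together with one full grid if the leaf is a checker. The shapes have at most $3tD=12d$ coordinates in total, which can be filled in at most $q_2^{12d}\le f(t)n^{24}$ ways. The grid of a checker is determined by its edge, for which there are at most $n^2$ choices. So each window has at most $f(t)n^{28}$ labels, and we can enumerate them by running through these choices. The whole reduction takes time $f(t)\poly(n)$.

\paragraph{Gap.}
Since $\log|\cT|=O(t\log t)$, the size bound gives $\log k=\Theta(t^2\log t)$. Hence $\log\log k=\Theta(\log t)$ and $t=\Theta(\sqrt{\log k/\log\log k})$. Finally,
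\[
\log h\ \ge\ bt-1\ =\ \Omega(t\log k).
\]
So $h\ge k^{c\sqrt{\log k/\log\log k}}$ for an absolute constant $c>0$. As we may assume $t$ to be as large as we like, this exceeds any fixed power $k^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
This time take
\[
\cT=\{\Gamma\},\qquad\tau=\lceil\sqrt t\,\rceil,\qquad b=\tau\lceil\log t\rceil .
\]
The memory of a leaf is now a union of at most $\tau$ full grids. Generate only the labels that carry a codeword of $C_2$ on each of these grids. Completeness uses only such labels, and removing labels preserves soundness. Each window has at most $f(t)n^{2\tau+2}$ labels, so with Lemma~\ref{lem:universe} the reduction takes time $f(t)n^{O(\sqrt t)}$.

Here $\log k=\Theta(\tau\log t)$ and $\log\log k=\Theta(\log t)$, so $\tau=\Theta(\log k/\log\log k)$. Also $\log h\ge b\tau-1=\Omega(\tau\log k)$. Thus $h\ge k^{c\log k/\log\log k}$ for an absolute constant $c>0$. An FPT algorithm for this gap would solve $t$-\Clq{} in time $f(t)n^{O(\sqrt t)}$, contrary to Hypothesis~\ref{hyp:clique}.
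\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Start from the instance built for Theorem~\ref{thm:main}. For the first part, create a vertex for each pair $(p,u)$ with $u\in\cA_p$, and make the vertices of each window a clique. Create $\lfloor h\rfloor+1$ copies of each element of $\cU$, and join each copy to the pairs whose sets contain that element. A partition that uses one set from each window is a perfect code of size $k$. A dominating set of size at most $h$ omits some copy of every element, so the pairs in it give a cover of $\cU$.

For the second part we follow \cite{ABSS97} and let $A$ be the incidence matrix of elements and sets. A partition is a $0/1$ solution of $Ax=\mathbf 1$. Over any nonzero ring, the support of a solution is a cover.
\end{proof}

\section{Open Problem}\label{sec:open}

Each level of our tree multiplies the number of windows. Its depth is therefore at most $\log k$, and the construction cannot give more than a quasi-polynomial gap. What remains of the question of Guruswami and Lin is the following.

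\begin{center}
\textit{Is $(k,h(k))$-\EC{} $\Wone$-hard for every computable $h$,\\ or does disjointness allow some fixed parameter approximation?}
\end{center}

By Lemma~\ref{lem:universe}, hardness would follow from an FPT reduction to window systems whose soundness can be raised without adding windows. By Theorem~\ref{thm:main}, an algorithm would need a superpolynomial ratio, unless $\Wone=\FPT$.

\end{document}
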